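\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\vep}{\varepsilon}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cW}{\mathcal W}
\newcommand{\hS}{\widehat\Sigma}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\slope}{\operatorname{sl}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[A short proof of exponential mixing for Gibbs measures]{A short proof of exponential mixing for Gibbs measures on codimension one attractors}
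\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Daltro and Varandas: a hyperbolic attractor of a $C^{1+\alpha}$ flow, with one-dimensional unstable bundle and $C^{1+\alpha}$ stable bundle, mixes exponentially for every H\"older equilibrium state unless its strong foliations are jointly integrable. The invariant cones and cutoff operators of Dolgopyat's method are replaced by two linear inequalities, which involve the $L^2$ norm of a function and the $L^2$ norm of its pointwise H\"older constant. The passage from the attractor to transfer operators, and back, is included.
\end{abstract}

\maketitle

\section{Introduction}

A H\"older potential on a basic set of a flow has a unique equilibrium state \cite{BR75}. How fast this measure mixes is a delicate question, since the flow neither expands nor contracts its own direction. Mixing can be arbitrarily slow \cite{Pol85,Ru83}, and the known mechanism for an exponential rate is the failure of the strong stable and strong unstable foliations to be jointly integrable.

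Chernov \cite{Ch} made this failure quantitative, and Dolgopyat \cite{D} converted it into a contraction estimate for twisted transfer operators. The method was developed for SRB measures in \cite{BV,AGY,AM,ABV}. For these measures one can also use transversality and integration by parts \cite{T0,BW}. A general Gibbs measure allows no integration by parts and need not be doubling. Stoyanov \cite{Sto} treated Gibbs measures of $C^2$ Axiom A flows under nonintegrability and regularity hypotheses, and Tsujii and Zhang \cite{TZ} treated all mixing $C^\infty$ Anosov flows in dimension three. Daltro and Varandas \cite{DV}, extending \cite{DV0}, obtained the theorem on codimension one attractors that concerns us here.

These proofs for Gibbs measures follow Dolgopyat's scheme. Each iterate of a complex function is dominated by a positive function. The majorant is lowered by a cutoff at places where cancellation has been located, and one checks that the new pair stays in a cone. The resulting integral estimate is then upgraded to a uniform one.

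The purpose of this paper is to prove the theorem of \cite{DV} without that scheme. We measure regularity in the mean, by the $L^2$ norm of the pointwise H\"older constant. A fixed iterate of the twisted operator is then a strict contraction on all H\"older functions, uniformly for frequencies away from zero. No majorants, cones or cutoffs occur, we never locate the places where cancellation happens, and no uniform estimate is needed.

Several ingredients are borrowed. The use of $L^2$, the scale $1/|b|$ at frequency $b$, and the idea of a frequency-dependent norm come from \cite{D}. Measuring distance by the size of cylinders, and comparing a cylinder with its subcylinders instead of its neighbours, come from \cite{Sto}; Lemma~\ref{le:partition} is a variant of the partition lemmas of \cite{DV0,DV}. The relation between slopes, transversality and coboundaries is that of \cite{AGY,T0,BW}. The Laplace transform and the approximation along stable leaves are used much as in \cite{Pol85,D2,AGY}. The closest antecedent of our cancellation estimate is the proof of the fractal uncertainty principle by Dyatlov and Jin \cite{DJ}, which combines square averages of local norms, a variance identity and a comparison of four phases. Related four-corner estimates appear in Wu's recent work on contact Anosov flows and frame flows \cite{Wu}. Our norm is of Haj\l asz--Sobolev type \cite{Ha}; frequency-dependent Sobolev norms for Lebesgue measure are used, for example, in \cite{CF}. What we have not seen elsewhere is the pair formed by Propositions~\ref{pr:LY} and~\ref{pr:cancel}, and its use in place of Dolgopyat's scheme.

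Section~\ref{sec:statements} states the results. Section~\ref{sec:geom} introduces a one-dimensional model and shows that it describes the attractor. The two inequalities are proved in Sections~\ref{sec:transfer} and~\ref{sec:cancel}, and Section~\ref{sec:decay} deduces decay of correlations from them.

\section{Statement of the results}\label{sec:statements}

Let $(\Phi_t)_{t\in\mathbb R}$ be a $C^{1+\alpha}$ flow on a compact Riemannian manifold $N$. A \emph{hyperbolic attractor} is a compact transitive hyperbolic set $\Lambda$ such that $\Lambda=\bigcap_{t\ge0}\Phi_t(U)$ for some neighbourhood $U$. We write $T_\Lambda N=E^s\oplus E^c\oplus E^u$, where $E^c$ is the flow direction, and $W^s,W^u$ for the strong stable and strong unstable manifolds. The unstable manifolds of points of $\Lambda$ lie in $\Lambda$, and their stable manifolds foliate a neighbourhood of $\Lambda$. As in \cite{DV}, regularity of the stable bundle refers to this foliation. We only use that it has $C^{1+\alpha}$ charts.

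The two foliations are \emph{jointly integrable} \cite{Pl} if small quadrilaterals close up. That is, there is $\vep_0>0$ such that, for all $q\in\Lambda$ and $q'\in W^s_{\vep_0}(q)\cap\Lambda$, the local strong stable manifold of each point of $W^u_{\vep_0}(q)$ meets $W^u_\loc(q')$.

Let $\mu_\phi$ be the equilibrium state of a H\"older potential $\phi:\Lambda\to\mathbb R$. For an invariant probability $\mu$ put
\[
C_{\mu,v,w}(t)=\Big|\int v\,(w\circ\Phi_t)\,d\mu-\int v\,d\mu\int w\,d\mu\Big|,
\]
and use the same notation for semiflows. For a Borel function $w$ on $\Lambda$, let $\|w\|_{\beta,\mathrm{st}}$ be the sum of $\sup|w|$ and the $\beta$-H\"older constant of $w$ along local strong stable manifolds. Thus $\|w\|_{\beta,\mathrm{st}}\le\|w\|_{C^\beta}$.

\begin{maintheorem}[{\cite[Theorem A]{DV}}]\label{thm:A}
Let $\Lambda$ be a hyperbolic attractor of a $C^{1+\alpha}$ flow, with $\dim E^u=1$ and $C^{1+\alpha}$ stable bundle. Suppose that the stable and unstable foliations are not jointly integrable. Then for every H\"older potential $\phi$ and every $\beta\in(0,1]$ there are $C,c>0$ such that
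\[
C_{\mu_\phi,v,w}(t)\le Ce^{-ct}\,\|v\|_{C^\beta}\|w\|_{\beta,\mathrm{st}}
\]
for all $t\ge0$ and all $v,w:\Lambda\to\mathbb R$ for which these norms are finite.
\end{maintheorem}

\begin{remark}
The definition of exponential decay printed in \cite{DV} has $|w|_\infty$ as its last factor. For an invertible flow this cannot be taken literally: if $w=v\circ\Phi_{-t}$, then $C_{\mu,v,w}(t)$ is the variance of $v$. Theorem~\ref{thm:A} gives exponential mixing in the usual sense, for two H\"older observables, and needs regularity of $w$ only in the stable direction.
\end{remark}

The same proof gives the dichotomy for semiflows in \cite{DV}. Let a compact interval $I$ be the union of compact intervals $I_1,\dots,I_m$ with disjoint interiors. A map $T:I\to I$ is a \emph{$C^{1+\alpha}$ piecewise expanding Markov map} if each $T|_{\operatorname{int}I_i}$ extends to a $C^{1+\alpha}$ diffeomorphism of $I_i$ onto a union of some of the $I_j$, and $\inf|T'|>1$. As in \cite{DV}, $T$ is assumed to be covering, so its transition matrix is aperiodic. Piecewise regularity means regularity up to the boundary on each $I_i$, or on the part of the suspension above each $I_i$. The Gibbs measures of $T$ are the (non-atomic) invariant Gibbs measures of piecewise H\"older potentials. Given such a measure $\mu$ and a roof function $r$ with $\inf r>0$, the suspension semiflow preserves $\mu^r=(\mu\times\mathrm{Leb})/\int r\,d\mu$.

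\begin{maintheorem}[{cf.\ \cite[Theorem E]{DV}}]\label{thm:B}
Let $T$ be as above and let $r$ be a piecewise $C^1$ roof function. Then at least one of the following holds:
\begin{enumerate}
\item $r-\theta\circ T+\theta$ is piecewise constant for some piecewise $C^1$ function $\theta$;
\item for every Gibbs measure $\mu$ and every $\beta\in(0,1]$ there are $C,c>0$ such that
\[
C_{\mu^r,v,w}(t)\le Ce^{-ct}\|v\|_{C^\beta}\sup|w|
\]
for all $t\ge0$, all piecewise $\beta$-H\"older $v$ and all bounded Borel $w$.
\end{enumerate}
The second alternative holds on a $C^1$-open and dense set of roof functions.
\end{maintheorem}

\subsection*{Ingredients of the proof}
Let $L_{ib}$ be the transfer operator at frequency $b$, and let $D_bf$ be the pointwise H\"older constant of $f$ divided by $(1+|b|)^\beta$. For $|b|$ bounded away from zero and $n$ large, we prove that
\begin{align*}
\|D_b(L_{ib}^nf)\|_2&\le C\big(\|f\|_2+\lambda^{-\beta n}\|D_bf\|_2\big),\\
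\|L_{ib}^nf\|_2&\le\vartheta\,\big(\|f\|_2+\lambda^{-\beta n}\|D_bf\|_2\big),
\end{align*}
where $\vartheta<1<\lambda$ and $C$ do not depend on $n$, $b$ or $f$. So $L_{ib}^n$ contracts $\|f\|_2+\eta\|D_bf\|_2$ when $\eta$ is small and $n$ is large. The first line is a Lasota--Yorke inequality. For the second, Pythagoras' theorem says that if little norm is lost, then $F=L_{ib}^nf$ is nearly determined by any typical inverse branch. Two transversal branches prescribe different rotations of $F$ between points at distance about $1/|b|$, which forces $F$ to be small.

Apart from basic facts on invariant manifolds, the results we quote are the Ruelle--Perron--Frobenius theorem (Theorem~\ref{th:RPF}) and the symbolic coding of Bowen and Ruelle (Theorem~\ref{th:BR}).

\section{Geometry of suspension semiflows and attractors}\label{sec:geom}

The letters $C,c$ denote positive constants that may change from line to line. They never depend on the word, the iterate, the frequency or the function under consideration.

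\subsection{Interval systems}
Fix an aperiodic transition matrix on a finite alphabet. Let $\Sigma$ and $\hS$ be its one-sided and two-sided shift spaces, with shift $\sigma$. For $z\in\hS$ put $z^+=(z_0,z_1,\dots)\in\Sigma$. An admissible word $\omega=\omega_0\dots\omega_n$ has \emph{order} $n$ and defines a cylinder $[\omega]$. Let $\cW_n(j)$ be the set of words of order $n$ ending in $j$. If $\omega$ ends with the first symbol of a word $\gamma$, then $\omega\gamma$ denotes their concatenation \emph{with the common symbol written once}. We define $\omega x$ for $x\in\Sigma$ in the same way, so that $\sigma^{-n}x=\{\omega x:\omega\in\cW_n(x_0)\}$.

Suppose that each symbol $i$ carries a compact interval $I_i$ of positive length. Suppose also that each admissible pair $ij$ carries a $C^{1+\alpha}$ map $h_{ij}:I_j\to I_i$ with nonvanishing derivative and a $C^1$ function $r_{ij}:I_j\to\mathbb R$. Extend these to words by
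\begin{equation}\label{eq:cocycle}
h_{\omega\gamma}=h_\omega\circ h_\gamma,\qquad r_{\omega\gamma}=r_\omega\circ h_\gamma+r_\gamma,
\end{equation}
with $h_\omega=\mathrm{id}$ and $r_\omega=0$ in order zero. Let $I_\omega$ be the image of $h_\omega$.

\begin{definition}
These data form an \emph{interval system} if the following hold.
\begin{itemize}
\item[(S1)] There is $\lambda>1$ such that $|h_\omega'|\le C\lambda^{-n}$ for all words of order $n$. Hence each $x\in\Sigma$ determines a single point $\bar x\in\bigcap_nI_{x_0\dots x_n}$.
\item[(S2)] Both endpoints of each $I_j$ have the form $\bar x$ with $x_0=j$.
\item[(S3)] The roof function $r(x)=r_{x_0x_1}(\overline{\sigma x})$ is positive on $\Sigma$.
\end{itemize}
\end{definition}

The intervals $I_{ij}$ may overlap or leave gaps. This will spare us any discussion of the boundaries of Markov rectangles.

Write $S_nr=\sum_{k<n}r\circ\sigma^k$. For $\omega\in\cW_n(x_0)$ we have $\overline{\omega x}=h_\omega(\bar x)$ and $S_nr(\omega x)=r_\omega(\bar x)$. The chain rule, (S1) and the H\"older continuity of $\log|h_{ij}'|$ give, by summing geometric series,
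\begin{equation}\label{eq:dist}
C^{-1}|I_\omega|\le|h_\omega'|\le C|I_\omega|,\qquad |r_\omega'|\le C_1
\end{equation}
for some constant $C_1>0$. By \eqref{eq:cocycle} it follows that
\begin{equation}\label{eq:tail}
|r_{\omega\gamma}'-r_\gamma'|\le C\lambda^{-k}\quad\text{if $\gamma$ has order $k$.}
\end{equation}
So for $z\in\hS$ the limit $\ell_z=\lim_n r'_{z_{-n}\dots z_0}$ exists uniformly on $I_{z_0}$ and is continuous.

\begin{definition}\label{def:transversal}
The system is \emph{transversal} if $\ell_z(\bar x)\ne\ell_{z'}(\bar x)$ for some $z,z'\in\hS$ and $x\in\Sigma$ with $z_0=z_0'=x_0$.
\end{definition}

For distinct $x,y\in\Sigma$ with $x_0=y_0$, let $d(x,y)=|I_\gamma|$, where $\gamma$ is their longest common initial word, and put $d(x,x)=0$. Then
\begin{equation}\label{eq:metric}
|\bar x-\bar y|\le d(x,y),\qquad d(\omega x,\omega y)\le C\lambda^{-n}d(x,y)\quad(\omega\in\cW_n(x_0)).
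\end{equation}
For $\gamma$ of order $n$ we have $c^{n+1}\le|I_\gamma|\le C\lambda^{-n}$. Hence $d$ and the usual symbolic metrics have the same H\"older functions, up to a change of exponent. The function $r$ is Lipschitz for $d$.

The suspension semiflow $X_t$ acts on $\Sigma^r=\{(x,u):0\le u<r(x)\}$ by increasing $u$, with $(x,r(x))$ identified with $(\sigma x,0)$. The suspension flow on $\hS^r$ is defined likewise, with roof $r(z^+)$.

\subsection{Gibbs measures and adapted partitions}
A \emph{Gibbs measure} on $\Sigma$ is the equilibrium state of a H\"older function.

\begin{theorem}[{\cite[Chapter 1]{Bo75}, \cite[Chapters 2 and 3]{PP}}]\label{th:RPF}
A Gibbs measure $\mu$ is ergodic and has full support. There is a positive H\"older function $g$ such that the operator
\[
Lf(x)=\sum_{\sigma y=x}g(y)f(y)
\]
satisfies $L1=1$ and $\int Lf\,d\mu=\int f\,d\mu$ for bounded Borel $f$. On each of the usual symbolic H\"older spaces that contains $g$, the number $1$ is a simple eigenvalue of $L$, and the rest of the spectrum lies in a disc of radius less than $1$.
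\end{theorem}

Fix $\mu$, and take $\beta\in(0,1]$ so small that $g$ is $\beta$-H\"older for $d$. For $\omega\in\cW_n(x_0)$ put $g_\omega(x)=\prod_{k<n}g(\sigma^k(\omega x))$, so that $L^nf(x)=\sum_\omega g_\omega(x)f(\omega x)$. By \eqref{eq:metric}, $|\log g_\omega(x)-\log g_\omega(y)|\le Cd(x,y)^\beta$ when $x_0=y_0$. Therefore
\begin{equation}\label{eq:gibbs}
g_\omega(y)\le Cg_\omega(x),\qquad |g_\omega(x)-g_\omega(y)|\le Cg_\omega(x)\,d(x,y)^\beta.
\end{equation}

\begin{lemma}\label{le:partition}
There is $c_0>0$ with the following property. For each $0<\delta<\min_i|I_i|$ there is a finite partition $\cQ$ of $\Sigma$ into cylinders of $d$-diameter at most $\delta$ such that, whenever $x\in Q\in\cQ$, the set
\[
Q_x=\{y\in Q:|\bar x-\bar y|\ge c_0\delta\}
\]
satisfies $\mu(Q_x)\ge c_0\mu(Q)$.
\end{lemma}

\begin{proof}
Stop each sequence at its first initial word $\omega$ with $|I_\omega|\le\delta$, and let $\cQ$ consist of the resulting cylinders. By \eqref{eq:dist}, adding one symbol shrinks an interval by a bounded factor, so $|I_\omega|\ge c\delta$.

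Let $x=\omega x'\in Q=[\omega]$ and $j=x_0'$. One of the two outer quarters of $I_j$ is at distance at least $|I_j|/4$ from $\overline{x'}$. Let $E$ be the set of $y\in[j]$ with $\bar y$ in that quarter. By (S2), $E$ contains a cylinder. There are finitely many possible sets $E$, so $\mu(E)\ge c$. If $c_0$ is small, \eqref{eq:dist} gives $\omega E\subset Q_x$, and \eqref{eq:gibbs} gives
\[
\frac{\mu(\omega E)}{\mu(Q)}=\frac{\int_Eg_\omega\,d\mu}{\int_{[j]}g_\omega\,d\mu}\ge C^{-1}\mu(E)\ge c_0.\qedhere
\]
\end{proof}

\subsection{Hyperbolic attractors}
The results of this subsection are used only in Subsection~\ref{ss:proofs}.

\begin{theorem}[\cite{Bo73,BR75}]\label{th:BR}
Let $\Lambda$ be a basic set of a flow, not reduced to one orbit. There are a mixing subshift of finite type $\hS$, a positive H\"older function $\tau$ on $\hS$ and a continuous map $\pi_0:\hS\to\Lambda$ with $\Phi_{\tau(z)}\pi_0z=\pi_0\sigma z$, such that $(z,u)\mapsto\Phi_u\pi_0z$ maps $\hS^\tau$ onto $\Lambda$. For each H\"older $\phi$, this map sends $\hat\mu^\tau$ to $\mu_\phi$, where $\hat\mu$ is the equilibrium state of some H\"older function on $\hS$.
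\end{theorem}

The image of $\hat\mu$ under $z\mapsto z^+$ is a Gibbs measure on $\Sigma$, since a H\"older function is cohomologous to one that depends only on $z^+$ \cite[Chapter 1]{Bo75}. All these statements survive recoding $\hS$ by the blocks $z_{-k}\dots z_k$.

\begin{proposition}\label{pr:model}
Under the hypotheses of Theorem~\ref{thm:A} there are a transversal interval system, whose intervals are unstable arcs in $\Lambda$ parametrized by length, and a continuous map $\pi:\hS\to\Lambda$ such that
\[
\Phi_{r(z^+)}\pi z=\pi\sigma z,\qquad \pi z\in W^s_\loc\big(\overline{z^+}\big).
\]
Each $\mu_\phi$ is the image of $\hat\mu^r$ under $(z,u)\mapsto\Phi_u\pi z$, for an invariant measure $\hat\mu$ on $\hS$ that projects to a Gibbs measure on $\Sigma$.
\end{proposition}

\begin{proof}
\emph{Step 1: coordinates.} For $o\in\Lambda$, identify $W^u_\loc(o)$ by arc length with an interval centred at $0$. The surface $W^{cu}_\loc(o)=\{\Phi_\theta\xi:\xi\in W^u_\loc(o),\ |\theta|\text{ small}\}$ lies in $\Lambda$. Projecting onto it along strong stable leaves gives a $C^{1+\alpha}$ submersion $(p_o,\theta_o)$ on a ball $B(o,\delta_0)$, characterized by
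\[
q\in W^s_\loc\big(\Phi_{\theta_o(q)}\,p_o(q)\big).
\]
We call it a chart. By compactness we can take $\delta_0$ independent of $o$, with $Dp_o$ and $D\theta_o$ uniformly bounded and $|Dp_o(e)|\ge\frac12$ for unit vectors $e\in E^u$. The \emph{slope}
\[
\slope_o(q)=D\theta_o(e)/Dp_o(e),\qquad 0\ne e\in E^u_q,
\]
is then continuous and uniformly bounded on $\Lambda\cap B(o,\delta_0)$.

Within a chart, the flow is translation in $\theta$. Suppose $\Phi_u$ sends a piece of the chart at $o$ into the chart at $o'$. It preserves $W^s$ and $E^u$ and commutes with the flow, so it acts on coordinates and on slopes by
\begin{equation}\label{eq:change}
(\xi,\theta)\mapsto\big(h(\xi),\,\theta+k(\xi)+u\big),\qquad
\slope_{o'}(\Phi_uq)\,h'(\xi)=\slope_o(q)+k'(\xi).
\end{equation}
Here $h$ and $k$ are $C^{1+\alpha}$, $h'\ne0$, and neither changes when $u$ is varied slightly.

\smallskip
\emph{Step 2: the branches.} Let $\vep>0$ be small. Recode the shift of Theorem~\ref{th:BR} so that each set $R_i=\pi_0[i]$ has diameter at most $\vep$ and $\tau$ varies by at most $\vep$ on each $[i]$. The constants in this step do not depend on $\vep$. Choose $o_i\in R_i$, and write $p_i,\theta_i,\slope_i$ for the corresponding maps. There is $\delta_1>0$ such that $\Phi_{-\tau(z)}$ sends $B(o_j,\delta_1)$ into $B(o_i,\delta_0)$ for all $z\in[ij]$. Let $h_{ij}$ and $r_{ij}$ be the functions $h$ and $k$ of \eqref{eq:change} for this transition. Putting $\xi(z)=p_{z_0}(\pi_0z)$ and $\theta(z)=\theta_{z_0}(\pi_0z)$, both $O(\vep)$, we get
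\begin{equation}\label{eq:orbit}
\xi(z)=h_{z_0z_1}(\xi(\sigma z)),\qquad r_{z_0z_1}(\xi(\sigma z))=\tau(z)+\theta(z)-\theta(\sigma z).
\end{equation}
Let $I_j$ be the convex hull of the compact set $K_j=\xi([j])$.

Given a word $\omega$ of order $n$, choose $z\in[\omega]$. Let $\Gamma$ be the unstable arc of radius $\delta_2$ about $\pi_0\sigma^nz$, where $\vep\ll\delta_2\ll\delta_1$. Its backward images have length at most $C\delta_2$, so the one through $\pi_0\sigma^lz$ lies in $B(o_{z_l},\delta_1)$ for $0\le l\le n$. Hence
\[
h_\omega\circ p_{z_n}=p_{z_0}\circ\Phi_{-S_n\tau(z)}\quad\text{on }\Gamma.
\]
Since $\vep\ll\delta_2$, the interval $p_{z_n}(\Gamma)$ contains $I_{z_n}$. So $h_\omega$ is defined on $I_{z_n}$, and backward contraction of $E^u$ gives the bound in (S1).

It follows that $\xi(z)=h_{z_0\dots z_n}(\xi(\sigma^nz))$ depends only on $z^+$. Thus $h_{ij}(K_j)\subset K_i$, and $h_{ij}(I_j)\subset I_i$ by monotonicity. Moreover $\xi(z)=\overline{z^+}$, which gives (S2), and \eqref{eq:orbit} gives (S3) for small $\vep$.

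Finitely many flow translates of the compact sets $\Phi_{[0,\vep]}R_i$ cover $\Lambda$. So one of these sets, say with $i=1$, has nonempty interior $V$ in $\Lambda$. As $V$ contains an unstable arc and $p_1(V)\subset K_1$, the interval $I_1$ has positive length. So does every $I_j$, since it contains some $h_\omega(I_1)$. We have obtained an interval system.

Put $\pi z=\Phi_{-\theta(z)}\pi_0z$. This point has coordinates $(\overline{z^+},0)$. By \eqref{eq:orbit}, the map $(z,u)\mapsto(z,u-\theta(z))$ induces an isomorphism of suspension flows from $(\hS^r,\hat\mu^r)$ to $(\hS^\tau,\hat\mu^\tau)$. The assertions about $\pi$ and $\mu_\phi$ follow.

\smallskip
\emph{Step 3: transversality.} Call nearby points $q,q'\in\Lambda$ a \emph{transversal pair} if they lie on the same local strong stable leaf and have different slopes. By \eqref{eq:change}, this does not depend on the chart and is preserved by the forward flow.

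Such pairs exist. Indeed, take a small quadrilateral that does not close up, with corners $q_0$ and $q_0'\in W^s_\loc(q_0)$. In the chart at $q_0$, the arc $W^u_\loc(q_0)$ is the line $\theta=0$. The arc $W^u_\loc(q_0')$ projects to the graph of a $C^1$ function $\Delta\not\equiv0$ with $\Delta(0)=0$. Choose a small $\xi$ with $\Delta'(\xi)\ne0$, and let $q'\in W^u_\loc(q_0')$ have coordinates $(\xi,\Delta(\xi))$. Then $q=\Phi_{\Delta(\xi)}\xi$ and $q'$ have slopes $0$ and $\Delta'(\xi)$, so they form a transversal pair.

If we move $q$ slightly in $\Lambda$, and move $q'$ in $W^{cu}_\loc(q')$ so that their coordinates still agree, the pair stays transversal. We may therefore assume that $q$ has a dense forward orbit. At some large time both points then lie in $V$. Sliding them back to $R_1$, we find $z,z'\in[1]$ with
\[
\xi(z)=\xi(z'),\qquad \slope_1(\pi_0z)\ne\slope_1(\pi_0z').
\]
Finally, iterating \eqref{eq:change} along $\omega=z_{-n}\dots z_0$ gives
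\[
\slope_1(\pi_0z)+r_\omega'(\xi(z))=\slope_{z_{-n}}(\pi_0\sigma^{-n}z)\,h_\omega'(\xi(z))\longrightarrow0.
\]
So $\slope_1(\pi_0z)=-\ell_z(\xi(z))$, and likewise for $z'$. Definition~\ref{def:transversal} holds with $x=z^+$.
\end{proof}

\section{Transfer operators}\label{sec:transfer}

Until Subsection~\ref{ss:proofs} we fix a transversal interval system and a Gibbs measure $\mu$. We write $\|\cdot\|_2$ for the norm of $L^2(\mu)$.

\subsection{Twisted operators and the loss of norm}
For $s\in\mathbb C$ write $b=\Im s$ and put $L_sf=L(e^{-sr}f)$. Then
\[
L_s^nf(x)=L^n(e^{-sS_nr}f)(x)=\sum_{\omega\in\cW_n(x_0)}g_\omega(x)\,e^{-sr_\omega(\bar x)}f(\omega x).
\]
Since $\int(L^nf)\,u\,d\mu=\int f\,(u\circ\sigma^n)\,d\mu$, the operator $L^n_{ib}$ is the adjoint of the isometry $u\mapsto e^{ibS_nr}\,u\circ\sigma^n$ of $L^2(\mu)$. Hence, if
\begin{equation}\label{eq:perp}
F=L_{ib}^nf,\qquad f^\perp=f-e^{ibS_nr}\,F\circ\sigma^n,
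\end{equation}
then $f^\perp$ is orthogonal to the range of this isometry, and
\begin{equation}\label{eq:pyth}
\|f^\perp\|_2^2=\|f\|_2^2-\|F\|_2^2.
\end{equation}
In particular $L$ does not increase the $L^2$ norm.

\subsection{A pointwise Lasota--Yorke inequality}
For continuous $f:\Sigma\to\mathbb C$ define
\[
Df(x)=\sup_{y\ne x,\ y_0=x_0}\frac{|f(x)-f(y)|}{d(x,y)^\beta},\qquad D_bf=\frac{Df}{(1+|b|)^\beta}.
\]
The function $Df$ is lower semicontinuous, hence Borel. Let $C^\beta(\Sigma)$ be the space of functions with $\|f\|_\beta=\sup|f|+\sup Df<\infty$.

\begin{proposition}\label{pr:LY}
There is $C_2$ such that, for $n\ge1$, $|\Re s|\le1/n$ and $f\in C^\beta(\Sigma)$,
\[
D_b(L_s^nf)\le C_2\,L^n\big(|f|+\lambda^{-\beta n}D_bf\big).
\]
Consequently $\|D_b(L_s^nf)\|_2\le C_2\big(\|f\|_2+\lambda^{-\beta n}\|D_bf\|_2\big)$.
\end{proposition}

\begin{proof}
Let $x_0=y_0$ and $\omega\in\cW_n(x_0)$, and put $k_\omega(x)=g_\omega(x)e^{-sr_\omega(\bar x)}$. We have $|\Re s|\,r_\omega(\bar x)\le\max r$. With \eqref{eq:dist} and \eqref{eq:metric} this gives
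\[
|e^{-sr_\omega(\bar x)}-e^{-sr_\omega(\bar y)}|\le C\min\{1,|s|\,d(x,y)\}\le C(1+|b|)^\beta d(x,y)^\beta.
\]
Using \eqref{eq:gibbs} and \eqref{eq:metric}, we get
\begin{align*}
|k_\omega(x)f(\omega x)-k_\omega(y)f(\omega y)|
&\le|k_\omega(x)-k_\omega(y)|\,|f(\omega x)|+|k_\omega(y)|\,|f(\omega x)-f(\omega y)|\\
&\le Cg_\omega(x)\big((1+|b|)^\beta|f(\omega x)|+\lambda^{-\beta n}Df(\omega x)\big)d(x,y)^\beta.
\end{align*}
Sum over $\omega$, divide by $(1+|b|)^\beta d(x,y)^\beta$ and take the supremum over $y$.
\end{proof}

\section{Transversality and cancellations}\label{sec:cancel}

\subsection{Uniform nonintegrability}
Transversality at one point spreads to all of every interval. It also persists however the two branches are prolonged into the past, which will make our constants independent of $n$.

\begin{lemma}\label{le:UNI}
There are $\kappa>0$ and, for each symbol $j$, words $\gamma_j,\gamma_j'$ ending in $j$ such that
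\[
|r_\omega'-r_{\omega'}'|\ge\kappa\quad\text{on }I_j
\]
whenever $\omega$ ends with $\gamma_j$ and $\omega'$ ends with $\gamma_j'$.
\end{lemma}

\begin{proof}
Take $z,z',x$ from Definition~\ref{def:transversal}. Put $\gamma=z_{-k}\dots z_0$ and $\gamma'=z'_{-k}\dots z'_0$, with $k$ large. By \eqref{eq:tail} and the continuity of $\ell_z-\ell_{z'}$, there is a neighbourhood $J$ of $\bar x$ in $I_{x_0}$ on which $|r_\omega'-r_{\omega'}'|\ge c$ for all $\omega,\omega'$ ending with $\gamma,\gamma'$ respectively. Extend a long initial word of $x$ to a word $\omega^j$ ending in $j$, so that $I_{\omega^j}\subset J$. By \eqref{eq:cocycle},
\[
r_{\omega\omega^j}-r_{\omega'\omega^j}=(r_\omega-r_{\omega'})\circ h_{\omega^j}.
\]
So we can take $\gamma_j=\gamma\omega^j$, $\gamma_j'=\gamma'\omega^j$ and $\kappa=c\min_j\min|h_{\omega^j}'|$.
\end{proof}

Let $n_0$ be the largest order of the words $\gamma_j,\gamma_j'$.

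\subsection{The cancellation estimate}
This is the main step of the paper.

\begin{proposition}\label{pr:cancel}
For every $b_0>0$ there is $\vartheta<1$ such that, for all $|b|\ge b_0$, $n\ge n_0$ and $f\in C^\beta(\Sigma)$,
\[
\|L_{ib}^nf\|_2\le\vartheta\big(\|f\|_2+\lambda^{-\beta n}\|D_bf\|_2\big).
\]
\end{proposition}

\begin{proof}
Constants in this proof may depend on $b_0$. Fix $c_1>0$ with $c_1<b_0\min_i|I_i|$ and $2C_1c_1\le\pi$. Let $\cQ$ be the partition of Lemma~\ref{le:partition} for $\delta=c_1/|b|$. With $F$ and $f^\perp$ as in \eqref{eq:perp}, put
\[
G=|f^\perp|+\lambda^{-\beta n}D_bf,\qquad H=L^nG.
\]
We claim that
\begin{equation}\label{eq:claim}
|F(x)|\le C\big(H(x)+H(y)\big)\qquad\text{if }x\in Q\in\cQ\text{ and }y\in Q_x.
\end{equation}

Let $j=x_0$ and $\omega\in\cW_n(j)$. By definition $e^{ibr_\omega(\bar x)}F(x)=f(\omega x)-f^\perp(\omega x)$, and similarly at $y$. Since $d(x,y)\le c_1/|b|$, \eqref{eq:metric} gives $|f(\omega x)-f(\omega y)|\le C\lambda^{-\beta n}D_bf(\omega x)$. Hence
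\[
\big|e^{ib(r_\omega(\bar x)-r_\omega(\bar y))}F(x)-F(y)\big|\le C\big(G(\omega x)+G(\omega y)\big).
\]
Average the right side with the weights $g_\omega(x)$, over those $\omega$ that end with $\gamma_j$. Because $L1=1$, these weights add up to $g_{\gamma_j}(x)\ge c$. By \eqref{eq:gibbs}, the weighted sum is at most $C(H(x)+H(y))$. So at least one $\omega$ ending with $\gamma_j$ satisfies
\[
\big|e^{ib(r_\omega(\bar x)-r_\omega(\bar y))}F(x)-F(y)\big|\le C\big(H(x)+H(y)\big).
\]
The same holds for some $\omega'$ ending with $\gamma_j'$. Subtracting eliminates $F(y)$: with $\psi=r_\omega-r_{\omega'}$,
\[
\big|e^{ib(\psi(\bar x)-\psi(\bar y))}-1\big|\,|F(x)|\le C\big(H(x)+H(y)\big).
\]
Now $\kappa\le|\psi'|\le2C_1$ on $I_j$ and $c_0\delta\le|\bar x-\bar y|\le\delta$. By the mean value theorem,
\[
\kappa c_0c_1\le|b|\,|\psi(\bar x)-\psi(\bar y)|\le\pi.
\]
So the factor in front of $|F(x)|$ is bounded below, and \eqref{eq:claim} follows.

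Average \eqref{eq:claim} over $y\in Q_x$. As $\mu(Q_x)\ge c_0\mu(Q)$, this gives $|F|\le C\big(H+\mathbb E_\mu(H\mid\cQ)\big)$. Neither conditional expectation nor $L^n$ increases the $L^2$ norm, so $\|F\|_2\le C\|G\|_2$. By \eqref{eq:pyth},
\[
\|F\|_2^2\le K\big(\|f\|_2^2-\|F\|_2^2+\lambda^{-2\beta n}\|D_bf\|_2^2\big),
\]
with $K$ independent of $n$, $b$ and $f$. The proposition follows with $\vartheta^2=K/(K+1)$.
\end{proof}

\section{Decay of correlations}\label{sec:decay}

\subsection{Contraction of the twisted operators}

\begin{proposition}\label{pr:contract}
For every $b_0>0$ there are $\vep,C,c>0$ such that
\[
\|L_s^kf\|_2\le Ce^{-ck}\|f\|_\beta
\]
for all $k\ge0$, $f\in C^\beta(\Sigma)$ and $s$ with $|\Re s|\le\vep$ and $|\Im s|\ge b_0$.
\end{proposition}

\begin{proof}
Choose $\eta>0$ so that $\zeta=\vartheta+(1+C_2)\eta<1$. Next choose $n\ge n_0$ with $(1+C_2\eta)\lambda^{-\beta n}\le\zeta\eta$. Finally choose $\vep\in(0,1/n]$ with $e^{\vep n\max r}\le1+\eta$. Put
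\[
\|f\|_{(b)}=\|f\|_2+\eta\|D_bf\|_2\le\|f\|_\beta.
\]
For $|\Re s|\le\vep$ we have $|L_s^nf-L_{ib}^nf|\le\eta L^n|f|$. Propositions~\ref{pr:LY} and~\ref{pr:cancel} therefore give
\[
\|L_s^nf\|_{(b)}\le(\vartheta+\eta+C_2\eta)\|f\|_2+(1+C_2\eta)\lambda^{-\beta n}\|D_bf\|_2\le\zeta\|f\|_{(b)}.
\]
Iterate this, and use $\|L_s^lf\|_2\le(1+\eta)\|f\|_2$ for the remaining $l<n$ steps.
\end{proof}

\subsection{Suspension semiflows}
For $v:\Sigma^r\to\mathbb R$, let $\|v\|_\beta$ be the least $M$ such that $|v|\le M$ and
\[
|v(x,u)-v(y,u')|\le M\big(d(x,y)+|u-u'|\big)^\beta\quad\text{whenever }x_0=y_0.
\]

\begin{theorem}\label{th:semiflow}
For a transversal interval system, a Gibbs measure $\mu$ and $\beta\in(0,1]$, there are $C,c>0$ such that
\[
C_{\mu^r,v,w}(t)\le Ce^{-ct}\|v\|_\beta\sup|w|
\]
for all $t\ge0$, all $v$ with $\|v\|_\beta<\infty$ and all bounded Borel $w$.
\end{theorem}

\begin{proof}
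Decreasing $\beta$ only strengthens the statement, so we keep our assumption that $g$ is $\beta$-H\"older. We may also assume that $\int v\,d\mu^r=0$, $\|v\|_\beta\le1$ and $|w|\le1$. We must bound
\[
\rho(t)=\int_\Sigma\int_0^{r(x)}v(x,u)\,w\big(X_{t+u}(x,0)\big)\,du\,d\mu(x).
\]
This function is bounded, and translating the variable $u$ shows that
\begin{equation}\label{eq:holder}
|\rho(t)-\rho(t')|\le C|t-t'|^\beta\qquad(t,t'\ge0).
\end{equation}

\emph{Step 1: the Laplace transform.} For $\Re s>0$ let $\hat\rho(s)=\int_0^\infty e^{-st}\rho(t)\,dt$. Write $t+u=S_nr(x)+u'$ with $0\le u'<r(\sigma^nx)$, and sum over $n$. This gives
\begin{equation}\label{eq:laplace}
\hat\rho(s)=J(s)+\sum_{n\ge1}\int(L_s^nv_s)\,w_s\,d\mu,
\end{equation}
where
\begin{gather*}
v_s(x)=\int_0^{r(x)}e^{su}v(x,u)\,du,\qquad w_s(x)=\int_0^{r(x)}e^{-su}w(x,u)\,du,\\
J(s)=\int_\Sigma\iint_{0\le u\le u'<r(x)}e^{s(u-u')}v(x,u)\,w(x,u')\,du\,du'\,d\mu(x).
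\end{gather*}
These are entire functions of $s$, with values in $C^\beta(\Sigma)$, $L^\infty(\mu)$ and $\mathbb C$ respectively. Their norms are at most $C$ on the strip $|\Re s|\le1$. For $v_s$ this uses that $r$ is Lipschitz.

\smallskip
\emph{Step 2: small frequencies.} The space $C^\beta(\Sigma)$ embeds continuously in the symbolic H\"older space of functions whose oscillation on cylinders of order $n$ is $O(\lambda^{-\beta n})$. On that space $L_s$ depends analytically on $s$. By Theorem~\ref{th:RPF} and perturbation of a simple eigenvalue \cite[Chapter 4]{PP}, for $s$ near $0$ we have
\[
L_s^n=\nu(s)^n\Pi_s+N_s^n\qquad(n\ge1).
\]
Here $\nu,\Pi,N$ are analytic, $\nu(s)$ is an eigenvalue of $L_s$, $\nu(0)=1$, and $N_s$ has spectral radius less than $1$. If $\Re s>0$, then $L_s$ strictly contracts the supremum norm, so $|\nu(s)|<1$. In particular $\nu\not\equiv1$.

Summing the series in \eqref{eq:laplace}, we find $b_0\in(0,\frac12)$ such that $\hat\rho$ extends meromorphically to a neighbourhood of the disc $|s|\le2b_0$. The only possible pole is at $0$, and $|\hat\rho|\le C$ on the boundary circle. Neither $b_0$ nor $C$ depends on $v,w$.

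Since $\mu^r$ is ergodic and $v$ has mean zero, $t^{-1}\int_0^t\rho\to0$. Hence $s\hat\rho(s)\to0$ as $s\downarrow0$, and there is no pole. By the maximum principle, $|\hat\rho|\le C$ on the whole disc.

\smallskip
\emph{Step 3: the other frequencies.} Apply Proposition~\ref{pr:contract} with this $b_0$, taking $\vep\le b_0$. The series \eqref{eq:laplace} converges uniformly, and is bounded by $C$, on $\{|\Re s|\le\vep,\ |\Im s|\ge b_0\}$. Together with Step 2, this extends $\hat\rho$ holomorphically to $\Re s>-\vep$, with $|\hat\rho|\le C$ on $|\Re s|<\vep$.

\smallskip
\emph{Step 4: inversion.} Put $\rho(t)=0$ for $t<0$. For $0<\delta\le1$, the continuous function
\[
\rho_\delta(t)=\delta^{-2}\int_0^\delta\!\!\int_0^\delta\rho(t-u-u')\,du\,du'
\]
has Laplace transform $\hat\rho(s)\big((1-e^{-\delta s})/(\delta s)\big)^2$. On the strip $|\Re s|<\vep$ this is bounded by $C\min\{1,|\delta b|^{-2}\}$, whose integral in $b$ is $O(1/\delta)$. We may therefore invert the transform on the line $\Re s=\vep/2$ and move that line to $\Re s=-\vep/2$. This gives $|\rho_\delta(t)|\le C\delta^{-1}e^{-\vep t/2}$. By \eqref{eq:holder},
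\[
|\rho(t)|\le C\big(\delta^\beta+\delta^{-1}e^{-\vep t/2}\big)\qquad(t\ge2).
\]
Taking $\delta=e^{-\vep t/4}$ finishes the proof.
\end{proof}

\subsection{Proofs of the main theorems}\label{ss:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Take the system, the map $\pi$ and the measure $\hat\mu$ from Proposition~\ref{pr:model}, and let $\mu$ be the projection of $\hat\mu$ to $\Sigma$. Assume $\|v\|_{C^\beta}\le1$ and $\|w\|_{\beta,\mathrm{st}}\le1$. The points $\bar x$ lie in $\Lambda$, so for $a\ge0$ we can define functions on $\Sigma^r$ by
\[
v^a(x,u)=v(\Phi_{a+u}\bar x),\qquad w^a(x,u)=w(\Phi_{a+u}\bar x).
\]
The Lipschitz constant of $\Phi_a$ grows at most exponentially, so $\|v^a\|_\beta\le Ce^{Ka}$ for some $K>0$. Also $|w^a|\le1$. Since $\pi z\in W^s_\loc(\overline{z^+})$, there is $\chi>0$ such that
\[
|v(\Phi_{a+u}\pi z)-v^a(z^+,u)|+|w(\Phi_{a+u}\pi z)-w^a(z^+,u)|\le Ce^{-\chi a}\quad\text{on }\hS^r.
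\]
The maps $(z,u)\mapsto\Phi_u\pi z$ and $(z,u)\mapsto(z^+,u)$ send $\hat\mu^r$ to $\mu_\phi$ and $\mu^r$. They semiconjugate the suspension flow to $\Phi_t$ and $X_t$. By the invariance of $\mu_\phi$ and Theorem~\ref{th:semiflow},
\[
C_{\mu_\phi,v,w}(t)=C_{\mu_\phi,v\circ\Phi_a,w\circ\Phi_a}(t)\le C_{\mu^r,v^a,w^a}(t)+Ce^{-\chi a}\le C\big(e^{Ka-ct}+e^{-\chi a}\big).
\]
Take $a=ct/(2K)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $h_{ij}:I_j\to I_i$ be the inverse branches of $T$, and let $r_{ij}=r|_{I_i}\circ h_{ij}$. This is an interval system in which every point of $I_j$ has the form $\bar x$ with $x_0=j$. Off a countable set, $x\mapsto\bar x$ conjugates $\sigma$ to $T$. It identifies each Gibbs measure of $T$ with one on $\Sigma$. By \eqref{eq:metric}, a piecewise $\beta$-H\"older observable $v$ lifts to one with norm at most $C\|v\|_{C^\beta}$. So if the system is transversal, Theorem~\ref{th:semiflow} gives (2).

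Otherwise $\ell_z$ depends only on $j=z_0$; call it $\ell_j$. By \eqref{eq:cocycle},
\[
\ell_j=(\ell_i\circ h_{ij})\,h_{ij}'+r_{ij}'.
\]
Let $\theta$ be continuous on $I$ with $\theta'=\ell_j$ inside each $I_j$. Inside each $I_i$, the function $r-\theta\circ T+\theta$ is continuous and has zero derivative off a finite set. This gives (1).

Finally, $\ell_z$ depends linearly and continuously on $r$ in the piecewise $C^1$ norm. So failure of transversality defines a closed linear subspace of the piecewise $C^1$ functions, all of whose elements satisfy (1). Fix $m+1$ periodic orbits that avoid the endpoints of the $I_i$. The sums of a function in the subspace over these orbits range over a space of dimension at most $m$, whereas the sums of a general function are arbitrary. The subspace is thus proper, and its complement is open and dense.
\end{proof}

\end{document}
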